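\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Real and imaginary quadratic fields with simultaneously divisible class numbers}
\author{Claude}
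\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that for all positive integers $m$ and $n$ there are infinitely many squarefree $D > 0$ such that $n$ divides the class numbers of $\QQ (\sqrt{D})$, $\QQ (\sqrt{-D})$ and $\QQ (\sqrt{-m D})$. Hence for every non-zero $m$ and every $n$ there are infinitely many pairs $\QQ (\sqrt{D})$, $\QQ (\sqrt{m D})$ whose class numbers are both divisible by $n$. This was known for positive $m$, and for negative $m$ when $n$ is $3$, $5$ or $7$. The ideal classes are constructed from pairs of points of infinite order on two quadratic twists of the curve $y^2 = x^3 - x$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n$ be a positive integer, let $m$ be a non-zero integer, and let $h (D)$ denote the class number of $\QQ (\sqrt{D})$. There are infinitely many quadratic fields with $n \mid h (D)$, by \cite{nagell} in the imaginary case and by \cite{yamamoto, weinberger} in the real case. The \emph{simultaneous divisibility problem} asks whether there are infinitely many squarefree $D$ for which $n$ divides both $h (D)$ and $h (m D)$. For $(n, m) = (3, -3)$ this follows from the reflection theorem of Scholz \cite{scholz}. Positive answers are also known for $n = 3$ and $m = -1$ \cite{komatsu1}, for $n = 3$ and all $m$ \cite{komatsu2} (refined by splitting conditions in \cite{ito}), and for $n \in \left\{ 3, 5, 7 \right\}$ and all $m$ \cite{ikn1, ikn2} (using points on elliptic curves). For general $n$, Komatsu \cite{komatsu3} has solved the problem when $m$ is positive, with both fields imaginary. When $m$ is negative one of the two fields has to be real, and to our knowledge no odd $n > 7$ has been treated for any such $m$.

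In this paper we solve the problem for all $m$ and $n$. Corollary~\ref{cor:triples} states that for every positive $m$ there are infinitely many squarefree $D > 0$ with
\begin{equation*}
  h (D) \equiv h (-D) \equiv h (-m D) \equiv 0 \pmod n .
\end{equation*}
If $n$ is odd, then all three class groups contain an element of order $n$. The statement for pairs is Corollary~\ref{cor:pairs}. Both are special cases of Theorem~\ref{thm:main}, which concerns the four fields with radicands $a D$, $b D$ and $\pm (a + b) D$.

The usual way to produce an ideal class of odd order $N$ is to find elements that generate $N$-th powers of ideals and that are independent modulo powers. An imaginary field needs one such element, whereas a real field needs two, since one of them may be accounted for by the fundamental unit. In a one-parameter family these elements come from $N$-torsion points on the Jacobian of a hyperelliptic curve, as is explained by Gillibert and Levin \cite{GL}, and Yamamoto's equations supply two of them. For the additive pairs $\QQ (\sqrt{D})$, $\QQ (\sqrt{D + m})$, which are treated for general $n$ in \cite{xie-chao, iizuka}, the two fields belong to different curves. For our pairs the two curves are twists of each other, so that three independent torsion points with prescribed Galois action have to be found on a single curve.

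We obtain them from the elliptic curve $E : y^2 = x^3 - x$. Given points $P$ and $Q$ of $E$ with rational $x$-coordinates, the quotient of the denominators of $P - Q$ and $P + Q$ is an ideal in a quadratic field. Its class is essentially a value of the pairing of Mazur and Tate \cite{MT}, and in particular it is additive in $P$. Pairings of this type have been used to bound class numbers from below \cite{GO}, and to turn torsion points into ideal classes \cite{blum}, whose order is then limited by Mazur's theorem. Our points are not torsion. Instead we let $Q$ depend on $N P$ in such a way that the pairing of $N P$ and $Q$ is trivial, so that the pairing of $P$ and $Q$ is killed by $N$.

Three facts make this work. The first is Proposition~\ref{prop:balanced}: the pairing is trivial if $x (Q)$ is obtained from $x (N P)$ by a suitable homothety centred at a root of $x^3 - x$. The second is that four such homotheties lead to closely related quadratic twists of $E$. The method of relating twists by linear changes of $x$ is that of Rubin and Silverberg \cite{RS}, who use it to construct twists of large rank. The third is that multiplication by an odd integer does not change square classes, so that a single conic brings the four resulting quadratic fields into the required position for all $N$ at once.

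Section~\ref{sec:notions} collects what we need on class groups, specialization and local heights. Section~\ref{sec:pairs} attaches an element of norm one to a pair of points, and Theorem~\ref{thm:power} shows when it generates the $N$-th power of an ideal. Section~\ref{sec:generic} introduces the four homotheties and proves that the corresponding elements are independent over the function field. The main results are deduced in Section~\ref{sec:main}, where Remark~\ref{rem:open} also records what our method leaves open.

\section{Class Groups and Local Heights}\label{sec:notions}

Throughout, $N \geq 3$ is a fixed \textbf{odd} integer and $\ell$ denotes a prime divisor of $N$. All fields have characteristic zero. We will often use the following consequence of taking norms: if $[F' : F]$ is a power of $2$, then an element of $F$ that is an $\ell$-th power in $F'$ is already an $\ell$-th power in $F$.

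The first two lemmas are a form of the standard method of \cite{yamamoto, GL}.

\begin{lemma}\label{lem:class}
  Let $K \neq \QQ (\sqrt{-3})$ be a quadratic field of unit rank $\delta \in \left\{ 0, 1 \right\}$. Let $\theta_1, \dots, \theta_r \in K^*$ generate $N$-th powers of fractional ideals, and suppose that they are linearly independent in $K^* / (K^*)^{\ell}$ for every $\ell \mid N$. Then $\Cl (K)$ contains a subgroup isomorphic to $(\ZZ / N \ZZ)^{r - \delta}$.
\end{lemma}

\begin{proof}
  The field $K$ contains no non-trivial root of unity of odd order. So if $\theta \in K^*$ is such that $\theta^{N / \ell}$ is an $N$-th power, then $\theta$ is an $\ell$-th power. It follows that the map $(\ZZ / N \ZZ)^r \to K^* / (K^*)^N$ defined by the $\theta_i$ is injective. Write $(\theta_i) = \fa_i^N$, and consider the map $(\ZZ / N \ZZ)^r \to \Cl (K)$ defined by the $\fa_i$. The first map embeds the kernel of the second into the image of the units in $K^* / (K^*)^N$. This image is trivial if $\delta = 0$ and cyclic if $\delta = 1$. A quotient of $(\ZZ / N \ZZ)^r$ by a cyclic subgroup contains $(\ZZ / N \ZZ)^{r - 1}$, which gives the result.
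\end{proof}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter 3, especially \S 3.5]{serre}. If a polynomial over $\QQ (u)$ has no root in $\QQ (u)$, then the $u_0 \in \QQ$ at which it acquires a rational root form a \emph{thin} set. Finite sets and finite unions of thin sets are thin, and the complement of a thin set is dense in $\RR \times \prod_{p \in S} \QQ_p$ for every finite set of primes $S$.

\begin{lemma}\label{lem:hilbert}
  Let $d \in \QQ (u)$ be a non-square, and let $\theta \in \QQ (u) (\sqrt{d})$ be an element of norm one that is not an $\ell$-th power. Then for $u_0 \in \QQ$ outside a thin set, $\QQ (\sqrt{d (u_0)})$ is a quadratic field in which $\theta (u_0)$ is not an $\ell$-th power.
\end{lemma}

\begin{proof}
  We descend the Kummer equation $w^{\ell} = \theta$ to $\QQ (u)$, as is done for $\ell = 3$ in \cite[\S 4]{KMS}. Let $T_{\ell} \in \ZZ [Y]$ be the polynomial with $T_{\ell} (w + w^{-1}) = w^{\ell} + w^{-\ell}$, and consider the equation
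  \begin{equation}\label{eq:descent}
    T_{\ell} (Y) = \theta + \theta^{-1}
  \end{equation}
  over $\QQ (u)$. If it had a solution $y \in \QQ (u)$, then a root of $w^2 - y w + 1$ would satisfy $w^{\ell} = \theta^{\pm 1}$. Then $\theta$ would be an $\ell$-th power in an extension of degree at most two of $\QQ (u) (\sqrt{d})$, contrary to our hypothesis. So outside a thin set $d (u_0)$ is not a square and the specialization of \eqref{eq:descent} has no rational solution. If now $\theta (u_0) = w^{\ell}$ with $w \in \QQ (\sqrt{d (u_0)})$, then $w$ has norm one because $\ell$ is odd, and its trace $w + w^{-1}$ is such a solution.
\end{proof}

From now on $E$ denotes the elliptic curve
\begin{equation*}
  E : y^2 = f (x) = x^3 - x ,
\end{equation*}
with origin $O$, discriminant $64$ and $j$-invariant $1728$. Let $L \in \QQ (t)$ be the rational function with $x (N P) = L (x (P))$. As $N$ is odd, $L$ fixes $0$, $1$ and $-1$. It has a simple pole at $\infty$, and its branch values lie in $\left\{ 0, \pm 1, \infty \right\}$.

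\begin{lemma}\label{lem:lattes}
  For $e \in \left\{ 0, \pm 1 \right\}$ the quotient $(L (t) - e) / (t - e)$ is a square in $\QQ (t)$.
\end{lemma}

\begin{proof}
  If a line $y = \alpha x + \beta$ meets $E$ in points with $x$-coordinates $x_1, x_2, x_3$, then evaluating $f (x) - (\alpha x + \beta)^2$ at $e$ gives $\prod (x_i - e) = (\alpha e + \beta)^2$. Applying this to the points $P$, $j P$ and $-(j + 1) P$ for $P = (t, \sqrt{f (t)})$, we see by induction that $x (j P) - e$ equals $(t - e)^j$ up to a square in $\QQ (t, \sqrt{f (t)})$. Our quotient is therefore a square, or $f (t)$ times a square, in $\QQ (t)$. The latter is impossible since the quotient has order zero at infinity.
\end{proof}

\begin{definition}
  Let $p$ be a prime, and let $v$ be a valuation on $\Qbar$ with $v (p) = 1$. Since $j (E)$ is integral, $E$ has a Weierstrass model with good reduction over the valuation ring of $v$ \cite[Proposition VII.5.5]{sil1}. Let $X$ be its first coordinate. The \emph{local height} of a point $P \neq O$ of $E (\Qbar)$ is
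  \begin{equation*}
    \lambda (P) = \lambda_v (P) = \tfrac{1}{2} \max (0, -v (X (P))) .
  \end{equation*}
  We also put $\lambda (O) = \infty$.
\end{definition}

This is the N\'eron function of $E$ at $v$ \cite[Theorem VI.4.1]{sil2}. It has the following standard properties.

\begin{proposition}\label{prop:heights}
  Let $P, Q \in E (\Qbar)$.
  \begin{enumerate}
    \item We have $\lambda (-P) = \lambda (P)$ and $\lambda (P + Q) \geq \min (\lambda (P), \lambda (Q))$, with equality if $\lambda (P) \neq \lambda (Q)$.
    \item If $g \in \Qbar (E)$ has divisor $\sum n_j (A_j)$, then $v (g (P)) - \sum n_j \lambda (P - A_j)$ takes the same value for all $P$ different from the $A_j$.
    \item If none of $P$, $Q$, $P \pm Q$ equals $O$, then
      \begin{equation*}
        \lambda (P + Q) + \lambda (P - Q) = 2 \lambda (P) + 2 \lambda (Q) + v (x (P) - x (Q)) - v (2) .
      \end{equation*}
    \item If $2 P \neq O$, then $2 \lambda (2 P) = 8 \lambda (P) + v (f (x (P))) - v (2)$.
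  \end{enumerate}
\end{proposition}

\begin{proof}
  For $c > 0$ the sets $\left\{ \lambda \geq c \right\}$ are the subgroups in the usual filtration of the formal group, which gives (1). The number $\lambda (P - A)$ is the intersection multiplicity of $P$ and $A$ on the good model. The special fibre of this model is irreducible, so a constant multiple of $g$ has horizontal divisor, which gives (2). Parts (3) and (4) are \cite[Exercise 6.3 and Theorem VI.1.1]{sil2} for an equation with discriminant $2^6$.
\end{proof}

\begin{lemma}\label{lem:formula}
  Let $P \neq O$ be a point for which $v (x (P) - 1) \in \ZZ \cup \left\{ \infty \right\}$. Then
  \begin{equation*}
    2 \lambda (P) = v (2) - \mu (P), \qquad \text{where} \quad \mu (P) = \min \left( v (x (P) - 1), \tfrac{1}{2} v (2) \right) .
  \end{equation*}
  In particular, $4 \lambda (P)$ is an integer.
\end{lemma}

\begin{proof}
  For odd $p$ we can take $X = x$ and the formula is clear. Let $p = 2$. Then $X = (x - r) / \rho^2$ with $v (\rho^{12}) = v (64)$, so that $v (\rho^2) = 1$. A point of order three does not reduce to $O$, so its $X$-coordinate is integral. After translating $X$ we may therefore assume that $r$ is the $x$-coordinate of such a point. Then $3 r^4 - 6 r^2 - 1 = 0$, that is, $3 (r^2 - 1)^2 = 4$. Thus $v (r - 1) + v (r + 1) = 1$, which forces $v (r - 1) = 1/2$. It follows that $v (x (P) - r) = \mu (P) \leq 1/2$, and hence $2 \lambda (P) = 1 - \mu (P)$.
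\end{proof}

\section{Ideal Classes from Pairs of Points}\label{sec:pairs}

In this section we construct elements of quadratic fields that generate $N$-th powers of ideals. The definitions make sense over any field.

\begin{definition}\label{def:theta}
  A pair $(P, Q)$ of points of $E$ is called \emph{admissible} if none of $P$, $N P$ and $Q$ is killed by $2$, and if $j P \notin \left\{ O, Q, -Q \right\}$ for $1 \leq j \leq N$. For such a pair and $1 \leq j < N$, let $l_j = y - \alpha_j x - \beta_j$ define the line through $P$ and $j P$ (the tangent if $j = 1$). We put
  \begin{equation}\label{eq:theta}
    g_P (Z) = \prod_{j = 1}^{N - 1} \frac{l_j (Z)}{l_j (-Z)}
    \qquad \text{and} \qquad
    \theta (P, Q) = g_P (Q) .
  \end{equation}
\end{definition}

This product of lines is the one in Miller's algorithm for the Weil pairing \cite{miller}. Write $[A]$ for the divisor $(A) - (-A)$. The $j$-th factor in \eqref{eq:theta} has divisor $[P] + [j P] - [(j + 1) P]$ and takes the value $-1$ at $O$. Therefore $g_P$ is characterized by
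\begin{equation}\label{eq:div}
  \dv (g_P) = N [P] - [N P], \qquad g_P (O) = 1 .
\end{equation}
In particular we have $\theta (-P, Q) = \theta (P, -Q) = \theta (P, Q)^{-1}$.

\begin{lemma}\label{lem:field}
  Let $(P, Q)$ be an admissible pair for which $x (P)$ and $x (Q)$ lie in a field $F$, and suppose that $d = f (x (P)) f (x (Q))$ is not a square in $F$. Then $\theta (P, Q)$ and $x (P \pm Q)$ lie in $F (\sqrt{d})$, and $\theta (P, Q)$ has norm one.
\end{lemma}

\begin{proof}
  An element of the absolute Galois group of $F$ sends $(P, Q)$ to $\pm (P, Q)$ if it fixes $\sqrt{d} = y (P) y (Q)$, and to $\pm (P, -Q)$ otherwise. In the first case it fixes $\theta (P, Q)$ and $x (P \pm Q)$, and in the second case it inverts $\theta (P, Q)$.
\end{proof}

\begin{definition}
  A \emph{good homothety} is a map $\psi (x) = e + k (x - e)$, where $e \in \left\{ 0, \pm 1 \right\}$ and where $k \neq 0, 1$ is a rational number for which $4 / (k - 1)$ is an integer.
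\end{definition}

Both fixed points of a good homothety are $x$-coordinates of points of $E [2]$. Two points that are related by $\psi$ can therefore only meet where they also meet each other's negatives. The next result shows that this remains true at every prime, with multiplicities.

\begin{proposition}\label{prop:balanced}
  Let $\psi$ be a good homothety, and let $R, Q \in E (\Qbar) \setminus E [2]$ satisfy $x (R) \in \QQ$ and $x (Q) = \psi (x (R))$. Then $\lambda_v (R + Q) = \lambda_v (R - Q)$ for all $v$.
\end{proposition}

\begin{proof}
  Write $x = x (R)$. We have $x (Q) - x = (k - 1) (x - e) \neq 0$, so $R \pm Q \neq O$. Suppose that the statement fails. After replacing $Q$ by $-Q$ if needed, we have $\lambda (R - Q) > \lambda (R + Q)$. Proposition~\ref{prop:heights}(1) then shows that $\lambda (R) = \lambda (Q)$, and also that $\lambda (2 R) = \lambda (R + Q)$, since $2 R = (R + Q) + (R - Q)$. Parts (3) and (4) of the same proposition give
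  \begin{equation*}
    \begin{split}
      4 \lambda (R) + v (k - 1) + v (x - e) - v (2) & = \lambda (R + Q) + \lambda (R - Q) \\
      & > 2 \lambda (2 R) = 8 \lambda (R) + v (f (x)) - v (2) .
    \end{split}
  \end{equation*}
  Let $e'$ and $e''$ be the other two roots of $f$. By Lemma~\ref{lem:formula} the inequality becomes
  \begin{equation*}
    v (k - 1) > v (4) - 2 \mu (R) + v ((x - e') (x - e'')) .
  \end{equation*}
  We claim that $v ((x - e') (x - e'')) \geq 2 \mu (R)$. If $v (x) < 0$, then both sides equal $2 v (x)$. If $v (x) \geq 0$ and $\mu (R) = 0$, then there is nothing to prove. In the remaining case $p = 2$, the rational number $x$ is a $2$-adic unit, and $2 \mu (R) = 1$. The claim then holds because at least one of $e'$ and $e''$ is odd. We conclude that $v (k - 1) > v (4)$, which is impossible as $4 / (k - 1) \in \ZZ$.
\end{proof}

\begin{theorem}\label{thm:power}
  Let $\psi$ be a good homothety, and let $(P, Q)$ be an admissible pair in $E (\Qbar)$ with
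  \begin{equation*}
    x (P) \in \QQ \qquad \text{and} \qquad x (Q) = \psi (x (N P)) .
  \end{equation*}
  Suppose that $d = f (x (P)) f (x (Q))$ is not a square. Then $\theta (P, Q)$ generates the $N$-th power of a fractional ideal of $K = \QQ (\sqrt{d})$.
\end{theorem}

\begin{proof}
  Let $\theta = \theta (P, Q)$, and let $\pp$ be a prime of $K$ above $p$. If $p$ does not split in $K$, then $\ord_{\pp} (\theta) = 0$ because $\theta$ has norm one. If $p$ splits, then we extend $\ord_{\pp}$ to a valuation $v$ on $\Qbar$, which satisfies $v (p) = 1$. Apply Proposition~\ref{prop:heights}(2) to $g_P$. By \eqref{eq:div}, evaluation at $O$ shows that the constant involved is zero. Hence
  \begin{equation*}
    v (\theta) = N \left( \lambda (Q - P) - \lambda (Q + P) \right) - \left( \lambda (Q - N P) - \lambda (Q + N P) \right) .
  \end{equation*}
  The second term vanishes by Proposition~\ref{prop:balanced}. Since $x (P \pm Q) \in K$, Lemma~\ref{lem:formula} shows that $4 \lambda (Q \pm P) \in \ZZ$. So $N$ divides $4 \ord_{\pp} (\theta)$, and therefore it divides $\ord_{\pp} (\theta)$.
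\end{proof}

\begin{example}
  Take $N = 3$, $x (P) = 2$ and $\psi (x) = -3 x$. Then $x (3 P) = 2738 / 529$ and $K = \QQ (\sqrt{-67189955})$. We have $x (P) - x (Q) = 2^3 \cdot 19 \cdot 61 / 23^2$, and $\theta (P, Q)$ generates $(\fb / \overline{\fb})^3$ for an ideal $\fb$ of norm $19 \cdot 61 = 1159$. The presence of a class of order three is confirmed by the identity
  \begin{equation*}
    28019^2 + 67189955 \cdot 9^2 = 4 \cdot 1159^3 .
  \end{equation*}
\end{example}

\section{Independence over the Function Field}\label{sec:generic}

We will use the four good homotheties
\begin{equation*}
  \psi_1 (x) = \frac{3 x - 1}{2}, \qquad \psi_2 (x) = \frac{3 x + 1}{2}, \qquad \psi_3 (x) = 3 x, \qquad \psi_4 (x) = -3 x .
\end{equation*}
Their centres are $1, -1, 0, 0$, and the values of $4 / (k - 1)$ are $8, 8, 2, -1$. They satisfy
\begin{equation}\label{eq:twists}
  \begin{aligned}
    f (\psi_1 (x)) & = \tfrac{3}{8} (x - 1) (9 x^2 - 1), & \qquad f (\psi_3 (x)) & = 3 x (9 x^2 - 1), \\
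    f (\psi_2 (x)) & = \tfrac{3}{8} (x + 1) (9 x^2 - 1), & \qquad f (\psi_4 (x)) & = -3 x (9 x^2 - 1) .
  \end{aligned}
\end{equation}

Let $t$ be an indeterminate and let $\xi = L (t)$. Over an algebraic closure of $\Qbar (t)$ we choose points $P$ and $Q_1, \dots, Q_4$ of $E$ with $x (P) = t$ and $x (Q_i) = \psi_i (\xi)$. Put $F = \Qbar (P)$ and $F_0 = \Qbar (N P) = \Qbar (\xi, \sqrt{f (\xi)})$. The extension $F / F_0$ is Galois with group $E [N]$, which acts on $P$ by translation.

Let $I$ be a subset of $\left\{ 1, 2, 3, 4 \right\}$ that does not contain both $3$ and $4$. By \eqref{eq:twists}, the elements $f (\xi)$ and $f (\psi_i (\xi))$ for $i \in I$ are independent modulo squares in $\Qbar (\xi)$. Since $[F : F_0]$ is odd, the field $M_I = F (Q_i : i \in I)$ therefore satisfies
\begin{equation}\label{eq:galois}
  \Gal (M_I / F_0) = E [N] \times \left\{ \pm 1 \right\}^I .
\end{equation}
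Here the first factor fixes the $Q_i$, and the second factor fixes $P$ and changes the signs of the $Q_i$. In particular $Q_i \notin E (F)$, so that $(P, Q_i)$ is admissible. We write $\theta_i = \theta (P, Q_i)$.

\begin{proposition}\label{prop:nopower}
  For $1 \leq i \leq 4$ and $\ell \mid N$, the element $\theta_i$ is not an $\ell$-th power in $F (Q_i)$.
\end{proposition}

\begin{proof}
  Write $Q = Q_i$, $M = F (Q)$ and $F_1 = F_0 (Q)$. Choose $T \in E (\Qbar)$ of exact order $N$, and let $G \in \Qbar (E)$ have divisor $N (T) - N (O)$. As functions of $Z$, both $g_{P + T} (Z) / g_P (Z)$ and $G (Z - P) / G (-Z - P)$ have divisor $N [P + T] - N [P]$ and take the value $1$ at $O$. Hence
  \begin{equation}\label{eq:translate}
    \frac{\theta (P + T, Q)}{\theta (P, Q)} = \frac{G (Q - P)}{G (-Q - P)} .
  \end{equation}
  By \cite[\S III.8]{sil1} there is a function $\gamma \in \Qbar (E)$ with $G (N Z) = \gamma (Z)^N$, and $\gamma (Z + S) / \gamma (Z)$ is the Weil pairing $e_N (S, T)$ for $S \in E [N]$. Let $A \in E (M)$ be non-constant and choose $A'$ with $N A' = A$. Then the Kummer character of $G (A) \in M^* / (M^*)^N$ is $\tau \mapsto e_N (\tau (A') - A', T)$, which depends additively on $A$. So the right-hand side of \eqref{eq:translate} equals $G (Q)^2$ modulo $(M^*)^N$.

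  Now suppose that $\theta (P, Q)$ is an $\ell$-th power in $M$. Then so is its conjugate $\theta (P + T, Q)$, and we obtain $G (Q) = w^{\ell}$ for some $w \in M$. Let $\sigma \in \Gal (M / F)$ be the involution. The group $E [N] = \Gal (M / F_1)$ multiplies $w$ by roots of unity, and it commutes with $\sigma$ by \eqref{eq:galois}. Thus $\sigma (w) / w \in F_1$, so that $G (-Q) / G (Q)$ is an $\ell$-th power in $F_1$. On the other hand, $G (Q) G (-Q)$ is a constant multiple of $(x (Q) - x (T))^N$. It follows that $G (Q)$ is an $\ell$-th power in $F_1$, and hence in the subfield $\Qbar (Q)$, over which $F_1$ is quadratic. Since $Q$ is a generic point of $E$, this means that the divisor $(N / \ell) ((T) - (O))$ is principal. This contradicts the choice of $T$.
\end{proof}

\begin{corollary}\label{cor:indep}
  The elements $\theta_i$ for $i \in I$ are linearly independent in $M_I^* / (M_I^*)^{\ell}$ for every $\ell \mid N$.
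\end{corollary}

\begin{proof}
  Suppose that $\prod_{j \in I} \theta_j^{c_j}$ is an $\ell$-th power. The automorphism in \eqref{eq:galois} that only changes the sign of $Q_i$ inverts $\theta_i$ and fixes the other $\theta_j$. So $\theta_i^{2 c_i}$ is an $\ell$-th power in $M_I$, and hence in $F (Q_i)$. Proposition~\ref{prop:nopower} gives $\ell \mid c_i$.
\end{proof}

\section{Simultaneous Divisibility}\label{sec:main}

Let $a$ and $b$ be non-zero integers with $a + b > 0$, and put
\begin{equation*}
  (m_1, m_2, m_3, m_4) = (a, \; b, \; a + b, \; -(a + b)) .
\end{equation*}
The conic
\begin{equation*}
  C : a X^2 + b Y^2 = (a + b) Z^2
\end{equation*}
has the rational point $(1 : 1 : 1)$, so its function field is of the form $\QQ (u)$. We embed $\QQ (t)$ into $\QQ (u)$ by setting $t = (a + b) Z^2 / W$, where $W = b Y^2 - a X^2$. Then
\begin{equation}\label{eq:conic}
  t - 1 = \frac{2 a X^2}{W}, \qquad t + 1 = \frac{2 b Y^2}{W}, \qquad 2 t = \frac{2 (a + b) Z^2}{W} .
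\end{equation}
In particular $\QQ (u) / \QQ (t)$ is biquadratic and is ramified only above $t = 0, \pm 1$. We keep the notation of Section~\ref{sec:generic}, and we write $\sim$ for equality up to a non-zero square in $\QQ (u)$.

\begin{lemma}\label{lem:conic}
  There is a non-constant separable polynomial $\Phi \in \ZZ [u]$ with $\Phi \sim 3 a b (a + b) (9 \xi^2 - 1)$. It has the following properties.
  \begin{enumerate}
    \item We have $f (t) f (\psi_i (\xi)) \sim m_i \Phi$ for $1 \leq i \leq 4$.
    \item The polynomial $\Phi$ takes positive values on $\RR$. If $a b < 0$, then it also takes negative values.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The branch values of the function $\xi = L (t)$ on $C$ lie in $\left\{ 0, \pm 1, \infty \right\}$. So the zeros of $9 \xi^2 - 1$ are simple, and this function is not a constant multiple of a square. This gives $\Phi$.

  (1) Normalize $Z = 1$. By \eqref{eq:conic} and Lemma~\ref{lem:lattes}, the functions $\xi - 1$, $\xi + 1$, $2 \xi$ and $-2 \xi$ are equivalent to $2 m_i W$ for $i = 1, 2, 3, 4$ respectively. Now \eqref{eq:twists} gives $f (\psi_i (\xi)) \sim 3 m_i W (9 \xi^2 - 1)$, and \eqref{eq:conic} gives $f (t) \sim a b (a + b) W$.

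  (2) One of $a$ and $b$ is positive, so $C$ has a real point with $X Y = 0$. There we have $t = \xi = \pm 1$, so that near this point $\Phi$ has the sign of $a b$. If $a b < 0$, then $C$ also has a real point with $Z = 0$. There we have $t = \xi = 0$, so that near this point $\Phi$ is positive.
\end{proof}

\begin{remark}
  If $a$, $b$ and $a + b$ are squares and $\xi$ is replaced by $t$, then $Q_1$, $Q_2$ and $Q_3$ give three points on the twist of $E$ by $6 (u^{12} - 33 u^8 - 33 u^4 + 1)$, for a suitable parameter $u$. This is a known twist of rank three, of the kind constructed in \cite{RS}.
\end{remark}

\begin{theorem}\label{thm:main}
  Let $a$ and $b$ be non-zero integers with $a + b > 0$, let $N \geq 3$ be odd, and let $s \geq 0$. Let $r_i$ be the number of indices $j \in \left\{ 1, 2, 3, 4 \right\}$ for which $m_i m_j$ is a square. Then there are infinitely many squarefree integers $D > 0$ such that for all $1 \leq i \leq 4$ the class group of $K_i = \QQ (\sqrt{m_i D})$ contains a subgroup isomorphic to
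  \begin{equation*}
    \begin{cases}
      (\ZZ / N \ZZ)^{r_i} \times (\ZZ / 2 \ZZ)^s & \text{if $K_i$ is imaginary,} \\
      (\ZZ / N \ZZ)^{r_i - 1} \times (\ZZ / 2 \ZZ)^s & \text{if $K_i$ is real.}
    \end{cases}
  \end{equation*}
  If $a b < 0$, then there are also infinitely many squarefree integers $D < 0$ with this property.
\end{theorem}

\begin{proof}
  Given $i$, let $I$ be the set of the $r_i$ indices $j$ for which $m_i m_j$ is a square. Since $m_4 = -m_3$, it does not contain both $3$ and $4$. By Lemmas~\ref{lem:field} and~\ref{lem:conic}(1), the $\theta_j$ for $j \in I$ are elements of norm one in $\QQ (u) (\sqrt{m_i \Phi})$. This field is contained in $M_I (u)$, whose degree over $M_I$ divides $4$. So by Corollary~\ref{cor:indep} these elements are independent modulo $\ell$-th powers in $\QQ (u) (\sqrt{m_i \Phi})$ for every $\ell \mid N$. We apply Lemma~\ref{lem:hilbert} to the products $\prod_{j \in I} \theta_j^{c_j}$ with $0 \leq c_j < \ell$ not all zero, for all $i$ and $\ell$. Let $\Omega \subset \QQ$ be the union of the finitely many resulting thin sets.

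  For $u_0 \in \QQ$ we specialize $P$ and the $Q_j$ at a place above $u_0$ of their common field of definition over $\QQ (u)$. For all but finitely many $u_0$ the specialized pairs $(P, Q_j)$ are admissible, the product \eqref{eq:theta} for these pairs is the value of $\theta_j$, and the relations in Lemma~\ref{lem:conic}(1) hold up to non-zero rational squares. We add the exceptions to $\Omega$.

  Since $\Phi$ is non-constant and separable, it has a simple root modulo infinitely many primes. Let $S$ be a set of $s + 2$ such primes that do not divide $a b (a + b)$. For $p \in S$ the condition $\ord_p (\Phi (u_0)) = 1$ defines a non-empty open subset of $\QQ_p$. By Lemma~\ref{lem:conic}(2), the condition that $\Phi (u_0)$ have the desired sign defines a non-empty open subset of $\RR$. As $\Omega$ is thin, we can choose $u_0 \in \QQ \setminus \Omega$ satisfying all these conditions. Let $D$ be the squarefree integer in the square class of $\Phi (u_0)$.

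  The primes in $S$ ramify in every $K_i$. So $K_i \neq \QQ (\sqrt{-3})$, and by genus theory $\Cl (K_i)$ has $2$-rank at least $s$. The values of the $\theta_j$ for $j \in I$ lie in $K_i$. They generate $N$-th powers of ideals by Theorem~\ref{thm:power}, and they are independent modulo $\ell$-th powers for all $\ell \mid N$ because $u_0 \notin \Omega$. Lemma~\ref{lem:class} now gives the odd part of the required subgroup. Finally, $D$ is divisible by all primes in $S$. These can be taken arbitrarily large, so we obtain infinitely many $D$.
\end{proof}

\begin{corollary}\label{cor:triples}
  Let $m$ and $n$ be positive integers. There are infinitely many squarefree integers $D > 0$ such that the class numbers of
  \begin{equation*}
    \QQ (\sqrt{D}), \qquad \QQ (\sqrt{-D}) \qquad \text{and} \qquad \QQ (\sqrt{-m D})
  \end{equation*}
  are all divisible by $n$, and such that each of the three class groups contains an element whose order is the odd part of $n$.
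\end{corollary}

\begin{proof}
  Choose $N$ and $s$ such that $n$ divides $2^s N$. After replacing $m$ by $4 m$ we may assume that $m > 1$. Apply Theorem~\ref{thm:main} with $a = -4 m$ and $b = (m + 1)^2$, so that $a + b = (m - 1)^2$. Then $K_1 = \QQ (\sqrt{-m D})$ and $K_4 = \QQ (\sqrt{-D})$ are imaginary, while $K_2 = K_3 = \QQ (\sqrt{D})$ is real with $r_2 = 2$.
\end{proof}

\begin{corollary}\label{cor:pairs}
  Let $m$ be a non-zero integer and let $n$ be a positive integer. There are infinitely many squarefree integers $D$ such that $n$ divides both $h (D)$ and $h (m D)$. If $m$ is negative, then there are infinitely many such $D$ of either sign.
\end{corollary}

\begin{proof}
  Apply Corollary~\ref{cor:triples} to $|m|$. If $m > 0$, then we use its second and third field. If $m < 0$, then we use its first and third field, in either order.
\end{proof}

The theorem also gives non-cyclic subgroups for the fields $\QQ (\sqrt{\pm D})$.

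\begin{corollary}
  Let $N$ be odd, and let $(r_+, r_-)$ be $(1, 2)$ or $(2, 1)$. There are infinitely many squarefree integers $D > 0$ such that the class group of $\QQ (\sqrt{D})$ contains $(\ZZ / N \ZZ)^{r_+}$ and that of $\QQ (\sqrt{-D})$ contains $(\ZZ / N \ZZ)^{r_-}$.
\end{corollary}

\begin{proof}
  Take $(a, b) = (-16, 25)$ in the first case and $(a, b) = (9, 16)$ in the second.
\end{proof}

\begin{remark}
  The fields in Corollary~\ref{cor:triples} belong to an explicit family. Parametrizing the conic shows that $D$ is the squarefree part of a value of
  \begin{equation*}
    3 m \left( 1 - 9 L (t)^2 \right), \qquad \text{where} \quad t = \frac{(1 - m u^2)^2}{1 + 6 m u^2 + m^2 u^4} .
  \end{equation*}
  Outside a thin set, every rational $u$ for which this value is positive gives three fields with an ideal class of order $N$.
\end{remark}

\begin{remark}\label{rem:open}
  Two refinements of the problem are not reached by our method. For positive non-square $m$ one can require both $\QQ (\sqrt{D})$ and $\QQ (\sqrt{m D})$ to be real, as is done for $n = 3$ in \cite{komatsu2}. This would take four elements in real fields, whereas one of $K_3$ and $K_4$ is always imaginary. Moreover, our powers of $2$ come from genus theory, so that for $4 \mid n$ we obtain class numbers divisible by $n$ but make no claim about elements of order $n$.
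\end{remark}

\begin{thebibliography}{99}

\bibitem{blum}
Talia Blum, Caroline Choi, Alexandra Hoey, Jonas Iskander, Kaya Lakein, and Thomas C. Martinez, \emph{On class numbers, torsion subgroups, and quadratic twists of elliptic curves}, arXiv:2007.08756, 2020.

\bibitem{GL}
Jean Gillibert and Aaron Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), pp.~1171--1184.

\bibitem{GO}
Michael Griffin and Ken Ono, \emph{Elliptic curves and lower bounds for class numbers}, arXiv:2001.07332, 2020.

\bibitem{iizuka}
Yoshichika Iizuka, \emph{Infinite families of pairs of real quadratic fields whose class numbers are divisible by a given integer}, arXiv:2609.27434, 2026.

\bibitem{ikn1}
Yoshichika Iizuka, Yutaka Konomi, and Shin Nakano, \emph{On the class number divisibility of pairs of quadratic fields obtained from points on elliptic curves}, J. Math. Soc. Japan \textbf{68} (2016), pp.~899--915.

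\bibitem{ikn2}
Yoshichika Iizuka, Yutaka Konomi, and Shin Nakano, \emph{An application of the arithmetic of elliptic curves to the class number problem for quadratic fields}, Tokyo J. Math. \textbf{44} (2021), pp.~33--47.

\bibitem{ito}
Akiko Ito, \emph{On the $3$-divisibility of class numbers of pairs of quadratic fields with splitting conditions}, Funct. Approx. Comment. Math. \textbf{60} (2019), pp.~61--76.

\bibitem{KMS}
Valentijn Karemaker, Sophie Marques, and Jeroen Sijsling, \emph{Cubic function fields with prescribed ramification}, arXiv preprint, 2020.

\bibitem{komatsu1}
Toru Komatsu, \emph{A family of infinite pairs of quadratic fields $\QQ (\sqrt{D})$ and $\QQ (\sqrt{-D})$ whose class numbers are both divisible by $3$}, Acta Arith. \textbf{96} (2001), pp.~213--221.

\bibitem{komatsu2}
Toru Komatsu, \emph{An infinite family of pairs of quadratic fields $\QQ (\sqrt{D})$ and $\QQ (\sqrt{m D})$ whose class numbers are both divisible by $3$}, Acta Arith. \textbf{104} (2002), pp.~129--136.

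\bibitem{komatsu3}
Toru Komatsu, \emph{An infinite family of pairs of imaginary quadratic fields with ideal classes of a given order}, Int. J. Number Theory \textbf{13} (2017), pp.~253--260.

\bibitem{MT}
Barry Mazur and John Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35, Birkh\"auser, 1983, pp.~195--237.

\bibitem{miller}
Victor Miller, \emph{The Weil pairing, and its efficient calculation}, J. Cryptology \textbf{17} (2004), pp.~235--261.

\bibitem{nagell}
Trygve Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), pp.~140--150.

\bibitem{RS}
Karl Rubin and Alice Silverberg, \emph{Rank frequencies for quadratic twists of elliptic curves}, Experiment. Math. \textbf{10} (2001), pp.~559--570.

\bibitem{scholz}
Arnold Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932), pp.~201--203.

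\bibitem{serre}
Jean-Pierre Serre, \emph{Topics in Galois theory}, second ed., A K Peters, 2008.

\bibitem{sil1}
Joseph Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem{sil2}
Joseph Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{weinberger}
Peter Weinberger, \emph{Real quadratic fields with class numbers divisible by $n$}, J. Number Theory \textbf{5} (1973), pp.~237--241.

\bibitem{xie-chao}
Jian-Feng Xie and Kuok Fai Chao, \emph{On the divisibility of class numbers of imaginary quadratic fields $(\QQ (\sqrt{D}), \QQ (\sqrt{D + m}))$}, Ramanujan J. \textbf{53} (2020), pp.~517--528.

\bibitem{yamamoto}
Yoshihiko Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. \textbf{7} (1970), pp.~57--76.

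\end{thebibliography}
\end{document}
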